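\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm1}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemA}{Lemma}
\renewcommand{\thelemA}{\Alph{lemA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $G$ be a simple Lie group whose real rank is at least $2$ and whose center is finite. We give a short proof of two theorems of Haagerup:
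\begin{enumerate}
\item No approximate unit of the Fourier algebra $A(G)$ is bounded in the multiplier norm.
\item For every lattice $\Gamma$ in $G$, the completely bounded approximation property fails for $C_r^*(\Gamma)$.
\end{enumerate}
The proof of (1) treats all such groups at once. It consists of an identity between four angles, one commutator, and the boundedness of the sine integral.
\end{abstract}

\title[Multiplier bounded approximate units in higher rank]{Higher rank groups without multiplier bounded approximate units: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a locally compact group with left regular representation $\lambda$. Eymard's Fourier algebra $A(G)$ \cite{Ey} is the algebra of functions $\phi=\langle\lambda(\cdot)\xi,\eta\rangle$ with $\xi,\eta\in L^2(G)$. The norm $\|\phi\|_{A(G)}$ is the least possible value of $\|\xi\|\,\|\eta\|$, and the multiplier norm is
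$$
\|\phi\|_{MA(G)}=\sup\{\|\phi\psi\|_{A(G)} \mid \|\psi\|_{A(G)}\le 1\}.
$$
One has $\|\phi\|_\infty\le\|\phi\|_{MA(G)}\le\|\phi\|_{A(G)}$. An approximate unit is a net $(\phi_\alpha)$ in $A(G)$ such that $\phi_\alpha\psi\to\psi$ in norm for every $\psi\in A(G)$. Simple Lie groups are understood to be connected.

Approximate units that are bounded in the multiplier norm exist for amenable groups \cite{Le}, and for simple Lie groups of real rank one with finite center \cite{dCH,CH}. Haagerup \cite{Ha} discovered that they do not exist in higher rank. In Section~\ref{s:Lie} we give a new proof of his theorem, in the following form.

\begin{thm1}\label{thm:1}
Let $G$ be a simple Lie group with finite center and real rank at least $2$. If a sequence $(\phi_j)$ in $A(G)$ tends to $1$ pointwise, then $\sup_j\|\phi_j\|_{MA(G)}=\infty$. In particular, no approximate unit of $A(G)$ is bounded in the multiplier norm.
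\end{thm1}

The idea is as follows. The group $G$ contains a vector group on which $\SL(2,\R)$ acts irreducibly. The characters of this vector group are binary forms, and a form has zeros on the Riemann sphere. Averaging an angle over the zeros gives a bounded function on the characters, and hence a bounded operator $T$. Let $(u_x)_{x\in\R}$ be the upper unipotent subgroup of $\SL(2,\R)$, and let $\phi\in A(G)$ be biinvariant under rotations. Taking the commutator of $T$ with $u_x$ shows that
$$
x\mapsto\arctan(x/2)\,\phi(u_x)
$$
is the odd part of the Fourier transform of a measure of norm at most $\pi\|\phi\|_{MA(G)}$. If $\phi$ is close to $1$ on a large set, this function is close to $\frac\pi2\operatorname{sign}(x)$ on a long range, which forces the norm to be large.

In Section~\ref{s:lattices} we deduce that neither the reduced C$^*$-algebra nor the von Neumann algebra of a lattice in $G$ has the completely bounded approximation property (Corollary~\ref{cor:cbap}). An appendix removes the assumption on the center. No result of \cite{Ha} is assumed. We now describe the earlier proofs and what is taken from them.

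In 1986, Haagerup reduced the problem to $\SL(3,\R)$ and $\Sp(2,\R)$. In each case he estimated a singular distribution on a nilpotent subgroup by computing it in the irreducible representations, where it gives integral kernels involving a Bessel function \cite{Ha}. In 1993--1996, Dorofaeff \cite{Do1,Do2} extended the method to $\R^n\rtimes\SL(2,\R)$ and to groups with infinite center. See \cite{CDSW} for further Lie groups, and \cite{La} for a non-archimedean analogue.

In 2011--2013, Lafforgue and de la Salle \cite{LdlS} and Haagerup and de Laat \cite{HdL} proved that these groups fail the weaker Approximation Property. They used estimates for spherical functions, again separately for $\SL(3,\R)$ and $\Sp(2,\R)$.

In 2012, Ozawa \cite{Oz} found what is, to our knowledge, the shortest proof so far; see also \cite{Knu}. He proves a general theorem on amenable normal subgroups: from an optimal approximate unit and a module version of the factorization of completely bounded multipliers, he constructs an invariant mean. To reach Theorem~\ref{thm:1} one must also show that no such mean exists in suitable subgroups of $G$, and pass from the multiplier norm to the completely bounded one (cf.\ \cite[Section~1]{CH}). The proof below is less general but needs none of these steps. It works directly with the multiplier norm, has no cases, and gives an explicit inequality.

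We keep Haagerup's plan of restricting biinvariant functions to a nilpotent subgroup, and the rotation relating $u_x$ to $u_{-x}$ is the one in his Lemma~A. Our Lemma~\ref{l:D} is the counterpart of his Lemma~E, whose proof also involves a commutator, that of the Hilbert transform with a sign function. Transporting a spectral measure to the projective line is familiar from proofs of property~(T) \cite{BHV}. The use of the sine integral against odd Fourier transforms is classical \cite[Chapter~I]{SW}. The new point is the operator $T$, for which the identity \eqref{e:angles} evaluates the commutator exactly. This replaces all of the singular integral analysis. Section~\ref{s:lattices} is Haagerup's argument, shortened with a device of Jolissaint \cite{Jo}, and we claim no novelty for it.

\section{Proof of Theorem~\ref{thm:1}}\label{s:Lie}

\subsection*{Reduction to a nilpotent subgroup}
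Let $\mf g$ be the Lie algebra of $G$. Let $\mf a$ and $\mf n$ be the abelian and nilpotent parts of an Iwasawa decomposition of $\mf g$, and put $N=\exp\mf n$. Then $N$ is a closed nilpotent subgroup of $G$, and $\exp\colon\mf n\to N$ is a diffeomorphism. For these facts and the basic properties of restricted roots we refer to \cite[Chapter~VI]{Kna}.

\begin{lemA}\label{l:A}
There are a subalgebra $\mf s\cong\mf{sl}(2,\R)$ of $\mf g$, in which $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ corresponds to an element of $\mf n$, and an abelian subalgebra $V\subseteq\mf n$ which is an irreducible $\ad(\mf s)$-module of dimension $d+1\ge2$.
\end{lemA}

\begin{proof}
The restricted roots form an irreducible root system of rank at least $2$. Let $\delta$ be its highest root. Thus, for every root $\beta$, the difference $\delta-\beta$ is a nonnegative combination of simple roots \cite[Chapter~VI, \S1.8]{Bo}. Choose a simple root $\alpha$ that is not orthogonal to $\delta$. Let $\mf s$ be a standard copy of $\mf{sl}(2,\R)$, spanned by the coroot $H_\alpha\in\mf a$, a vector in $\mf g_\alpha$ and a vector in $\mf g_{-\alpha}$.

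Define $Z\in\mf a$ by $\alpha(Z)=0$ and $\beta(Z)=1$ for the other simple roots $\beta$. The largest eigenvalue of $\ad Z$ is $m=\delta(Z)\ge1$. Its eigenspace $W$ lies in $\mf n$. It is abelian because $2m$ is not an eigenvalue, and it is $\mf s$-invariant because $Z$ commutes with $\mf s$. The action of $\mf s$ on $W$ is nontrivial, since $\mf g_\delta\subseteq W$ and $\delta(H_\alpha)\ne0$. By complete reducibility, $W$ has a nontrivial irreducible submodule $V$.
\end{proof}

For example, $d=1$ when $G=\SL(3,\R)$ and $d=2$ when $G=\Sp(2,\R)$.

Let $L$ be the universal cover of $\SL(2,\R)$, and let $K\cong\R$ be the preimage of $\SO(2)$ in $L$. The inclusion of $\mf s$ integrates to a homomorphism $L\to G$, and we denote an element of $L$ and its image in $G$ by the same letter. Put
$$
u_x=\exp\begin{pmatrix}0&x\\0&0\end{pmatrix},\qquad x\in\R.
$$
The image of $u_x$ lies in $N$. Every finite-dimensional representation of $L$ factors through $\SL(2,\R)$. Applied to the representation on $\mf g$, this shows that the kernel of $L\to\SL(2,\R)$ is mapped into the finite center of $G$. Hence the image $K_0$ of $K$ in $G$ is compact.

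For $g\in L$ and $v\in V$ we write $gv=\Ad(g)v$, so that $g\exp(v)g^{-1}=\exp(gv)$. The dual space $V^*$ carries the action for which the pairing satisfies $(gv,gq)=(v,q)$. Being irreducible of dimension $d+1$, it can be identified with the space of real homogeneous polynomials of degree $d$ in $w=(w_1,w_2)$, with the action $(gq)(w)=q(g^{-1}w)$. A nonzero $q\in V^*$ therefore has $d$ zeros $\zeta=w_1/w_2$ in $\C\cup\{\infty\}$, counted with multiplicity. The zeros of $gq$ are the images of those of $q$ under the M\"obius transformation given by $g$. Note that $u_x\zeta=\zeta+x$ and that $K$ is the stabilizer of $i$ in $L$.

\begin{lemA}\label{l:B}
For every $\phi\in A(G)$ there are $\xi,\eta\in L^2(N)$ such that
$$
\phi|_N=\langle\lambda_N(\cdot)\xi,\eta\rangle,\qquad \|\xi\|\,\|\eta\|\le\|\phi\|_{MA(G)}.
$$
\end{lemA}

\begin{proof}
By Herz's restriction theorem \cite{He}, restriction to a closed subgroup maps $A(G)$ onto $A(N)$, and the norm of $A(N)$ is the quotient norm. Hence $\phi|_N\in A(N)$, and $\|\phi|_N\,\psi\|_{A(N)}\le\|\phi\|_{MA(G)}\|\psi\|_{A(N)}$ for all $\psi\in A(N)$. Since $N$ is amenable, Leptin's theorem \cite{Le} gives an approximate unit in the unit ball of $A(N)$. Letting $\psi$ run through it, we get $\|\phi|_N\|_{A(N)}\le\|\phi\|_{MA(G)}$.
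\end{proof}

\subsection*{Four angles and a commutator}
Define $\theta\colon\C\cup\{\infty\}\to[-\frac\pi2,\frac\pi2]$ by
$$
\theta(\zeta)=\arctan\frac{\Re\zeta}{1+|\Im\zeta|},\qquad\theta(\infty)=0.
$$

\begin{lemA}\label{l:C}
Let $x>0$, and let $k\in K$ be a lift of the rotation $\frac1{\sqrt{x^2+4}}\left(\begin{smallmatrix}x&2\\-2&x\end{smallmatrix}\right)$. Then $u_{-x}=ku_xk'$ for some $k'\in K$, and for all $\zeta\in\C\cup\{\infty\}$,
\begin{equation}\label{e:angles}
\theta(\zeta)-\theta(\zeta-x)-\theta(k\zeta)+\theta(k\zeta+x)=2\arctan(x/2).
\end{equation}
\end{lemA}

\begin{proof}
We have $k\zeta=(x\zeta+2)/(x-2\zeta)$, so $k(i)=i$ and $k(i+x)=i-x$. Thus $u_xku_x$ fixes $i$ and lies in $K$, which is the first claim.

The left side of \eqref{e:angles} is unchanged when $\zeta$ is replaced by $\bar\zeta$. We may therefore work on the connected set $X=\{\Im\zeta\ge0\}\cup\{\infty\}$, which $k$ preserves. For finite $\zeta\in X$ we have $\theta(\zeta)=\frac\pi2-\arg(\zeta+i)$. Hence, for $y\in\R$ and all $\zeta\in X$, the number $f_y(\zeta)=\theta(\zeta)-\theta(\zeta-y)\in(-\pi,\pi)$ is the principal argument of
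$$
h_y(\zeta)=\frac{\zeta+i-y}{\zeta+i}.
$$
In particular, $f_y$ is continuous on $X$.

Since $k(-i)=-i$ and $k(x-i)=-x-i$, the M\"obius transformations $h_x$ and $h_{-x}\circ k$ have the same pole $-i$ and the same zero $x-i$. So they are proportional. The left side of \eqref{e:angles}, which is $f_x-f_{-x}\circ k$, is then constant modulo $2\pi$ on $X$, and by continuity it is constant. Its value at $\zeta=i$ is $2\arctan(x/2)$.
\end{proof}

\begin{rem*}
For $\Im\zeta>0$, the number $f_x(\zeta)-\arctan(x/2)$ is, up to sign, half the oriented area of the hyperbolic triangle with vertices $i$, $i+x$, $\zeta$. So \eqref{e:angles} expresses the classical fact that rotations preserve this area.
\end{rem*}

\begin{lemA}\label{l:D}
If $\phi\in A(G)$ is $K_0$-biinvariant, then for every $R>1$,
$$
\left|\int_1^R\phi(u_x)\arctan(x/2)\,\frac{dx}x\right|\le2\pi\|\phi\|_{MA(G)}.
$$
\end{lemA}

\begin{proof}
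Take $\xi,\eta$ as in Lemma~\ref{l:B}, and write $\lambda=\lambda_N$. By the spectral theorem for the abelian group $V$, there is a unique projection-valued measure $E$ on $V^*$ such that
$$
\lambda(\exp v)=\int_{V^*}e^{i(v,q)}\,dE(q),\qquad v\in V.
$$
The range of $E(\{0\})$ consists of the vectors fixed by $\exp V$. This subgroup is closed and noncompact, and the coefficients of $\lambda$ vanish at infinity, so $E(\{0\})=0$. For $q\ne0$ with zeros $\zeta_1,\dots,\zeta_d$, put $F(q)=\frac1d\sum_j\theta(\zeta_j)$. This is a real Borel function with $|F|\le\frac\pi2$. Define
$$
T=\int F\,dE,\qquad \psi(x)=\big\langle\big(T\lambda(u_x)-\lambda(u_x)T\big)\xi,\eta\big\rangle .
$$
We claim that
\begin{equation}\label{e:odd}
\psi(x)-\psi(-x)=2\arctan(x/2)\,\phi(u_x),\qquad x>0.
\end{equation}

For $x\in\R$, let $\mu_x$ be the complex measure $\langle E(\cdot)\lambda(u_x)\xi,\eta\rangle$. It is determined by its Fourier transform,
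\begin{equation}\label{e:mu}
\int e^{i(v,q)}\,d\mu_x(q)=\phi(\exp(v)u_x),
\end{equation}
and in particular $\mu_x(V^*)=\phi(u_x)$. The relation $u_x\exp(v)u_x^{-1}=\exp(u_xv)$ and the uniqueness of $E$ give $\lambda(u_x)T\lambda(u_x)^{-1}=\int F(u_{-x}q)\,dE(q)$. Therefore
\begin{equation}\label{e:psi}
\psi(x)=\int\big(F(q)-F(u_{-x}q)\big)\,d\mu_x(q),\qquad x\in\R.
\end{equation}

Now let $x>0$, and take $k,k'$ as in Lemma~\ref{l:C}. By biinvariance,
\begin{equation}\label{e:sym}
\phi(\exp(v)u_{-x})=\phi\big(k\exp(k^{-1}v)u_xk'\big)=\phi\big(\exp(k^{-1}v)u_x\big).
\end{equation}
By \eqref{e:mu}, this says that $\mu_{-x}$ is the image of $\mu_x$ under $q\mapsto kq$. So \eqref{e:psi} gives
$$
\psi(x)-\psi(-x)=\int\big(F(q)-F(u_{-x}q)-F(kq)+F(u_xkq)\big)\,d\mu_x(q).
$$
Averaging \eqref{e:angles} over the zeros of $q$ shows that the integrand is the constant $2\arctan(x/2)$. This proves \eqref{e:odd}.

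On the other hand, $\psi(x)=\langle\lambda(u_x)\xi,T\eta\rangle-\langle\lambda(u_x)T\xi,\eta\rangle$. By the spectral theorem for the one-parameter group $\lambda(u_x)$, we have $\psi(x)=\int_\R e^{isx}\,d\nu(s)$ for a complex measure $\nu$ with
$$
\|\nu\|\le2\|T\|\,\|\xi\|\,\|\eta\|\le\pi\|\phi\|_{MA(G)}.
$$
By \eqref{e:odd} and Fubini's theorem,
$$
\int_1^R\phi(u_x)\arctan(x/2)\,\frac{dx}x=i\int_\R\left(\int_1^R\frac{\sin sx}{x}\,dx\right)d\nu(s).
$$
The inner integral has modulus at most $2$, because $0\le\int_0^b\frac{\sin t}t\,dt\le 2$ for all $b\ge0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Suppose that $\phi_j\to1$ pointwise and that $\|\phi_j\|_{MA(G)}\le C$ for all $j$. Left and right translations act continuously on $A(G)$ and preserve the multiplier norm. So the $K_0$-biinvariant functions
$$
\phi_j^\natural(g)=\int_{K_0}\int_{K_0}\phi_j(kgk')\,dk\,dk'
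$$
belong to $A(G)$ and have multiplier norm at most $C$. Since $|\phi_j|\le C$, they tend to $1$ boundedly and pointwise. Lemma~\ref{l:D} and dominated convergence give
$$
\int_1^R\arctan(x/2)\,\frac{dx}x\le2\pi C\qquad\text{for all }R>1,
$$
which is false for large $R$.

Finally, for each compact subset of $G$ some element of $A(G)$ equals $1$ on it \cite{Ey}. Hence an approximate unit tends to $1$ uniformly on compact sets. As $G$ is $\sigma$-compact, one can select from its terms a sequence that tends to $1$ pointwise. This proves the last assertion.
\end{proof}

\section{Consequences for lattices}\label{s:lattices}

Let $\Gamma$ be a lattice in a group $G$ as in Theorem~\ref{thm:1}. Its left regular representation $\lambda_\Gamma$ generates the C$^*$-algebra $C_r^*(\Gamma)$ and the von Neumann algebra $\mf M(\Gamma)$. The standard basis of $\ell^2(\Gamma)$ is denoted by $(\delta_\gamma)$.

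Choose a Borel set $\Omega\subseteq G$ whose translates $\Omega\gamma$, $\gamma\in\Gamma$, partition $G$. The group $G$ is unimodular, and we normalize its Haar measure so that $\Omega$ has measure $1$. Define $p\colon G\to\Gamma$ by $p(\omega\gamma)=\gamma$ for $\omega\in\Omega$ and $\gamma\in\Gamma$. Then $p(y\gamma)=p(y)\gamma$ for all $y\in G$.

We use the factorization theorem for completely bounded maps \cite[Theorem~B.7]{BO}. It states that a completely bounded map $S$ from a C$^*$-algebra into $B(H_0)$ can be written as $S(a)=W_2^*\rho(a)W_1$, where $\rho$ is a $*$-representation on a Hilbert space $H$ and the operators $W_1,W_2\colon H_0\to H$ satisfy $\|W_1\|\,\|W_2\|=\|S\|_{cb}$.

\begin{lem}\label{l:induce}
Let $S\colon C_r^*(\Gamma)\to\mf M(\Gamma)$ be a completely bounded map of finite rank, and put
$$
t(\gamma)=\langle S(\lambda_\Gamma(\gamma))\delta_e,\delta_\gamma\rangle,\qquad \phi(g)=\int_\Omega t(p(g\omega))\,d\omega .
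$$
Then $\phi\in A(G)$ and $\|\phi\|_{MA(G)}\le\|S\|_{cb}$.
\end{lem}

\begin{proof}
Write $S$ as a finite sum $\sum_j f_j(\cdot)b_j$, with bounded functionals $f_j$ and $b_j\in\mf M(\Gamma)$. Then $t(\gamma)=\sum_jf_j(\lambda_\Gamma(\gamma))\,(b_j\delta_e)(\gamma)$, so $t\in\ell^2(\Gamma)$ and $t\circ p\in L^2(G)$. Hence $\phi=\langle\lambda(\cdot)\chi_\Omega,\overline{t\circ p}\rangle$ belongs to $A(G)$.

Factorize $S$ as above, and put
$$
\xi(\gamma)=\rho(\lambda_\Gamma(\gamma^{-1}))W_1\delta_\gamma,\qquad \eta(\gamma)=\rho(\lambda_\Gamma(\gamma^{-1}))W_2\delta_\gamma .
$$
Since $\mf M(\Gamma)$ commutes with right translations, we have for $\sigma,\tau\in\Gamma$
$$
t(\sigma\tau^{-1})=\langle S(\lambda_\Gamma(\sigma\tau^{-1}))\delta_\tau,\delta_\sigma\rangle=\langle\xi(\tau),\eta(\sigma)\rangle .
$$
For fixed $g\in G$, the bounded function $z\mapsto t(p(gz)p(z)^{-1})$ is right $\Gamma$-invariant, and its integral over $\Omega$ is $\phi(g)$. It has the same integral over any other Borel fundamental domain, in particular over $g^{-1}y\Omega$ for $y\in G$. Thus
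\begin{equation}\label{e:factor}
\phi(g)=\int_\Omega\big\langle\xi(p(g^{-1}y\omega)),\eta(p(y\omega))\big\rangle\,d\omega,\qquad g,y\in G.
\end{equation}

Given $a,b\in L^2(G)$, define $\tilde a,\tilde b\in L^2(G\times\Omega,H)$ by
$$
\tilde a(y,\omega)=a(y)\,\xi(p(y\omega)),\qquad \tilde b(y,\omega)=b(y)\,\eta(p(y\omega)).
$$
By \eqref{e:factor}, $\phi(g)\langle\lambda(g)a,b\rangle=\langle(\lambda(g)\otimes1)\tilde a,\tilde b\rangle$. The right side is a sum of coefficients of $\lambda$, and by the Cauchy--Schwarz inequality its norm in $A(G)$ is at most $\|\tilde a\|\,\|\tilde b\|\le\|S\|_{cb}\|a\|\,\|b\|$.
\end{proof}

\begin{thm}\label{thm:lattice}
Let $(S_\alpha)$ be a net of completely bounded finite rank maps from $C_r^*(\Gamma)$ to $\mf M(\Gamma)$. If $S_\alpha(a)\to a$ in the weak operator topology for every $a\in C_r^*(\Gamma)$, then $\sup_\alpha\|S_\alpha\|_{cb}=\infty$.
\end{thm}

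\begin{proof}
Suppose that $\|S_\alpha\|_{cb}\le C$ for all $\alpha$, and let $t_\alpha$ and $\phi_\alpha$ be the functions of Lemma~\ref{l:induce}. Then $|t_\alpha|\le C$ and $t_\alpha\to1$ pointwise. Since $\Gamma$ is countable, there are indices $\alpha_1,\alpha_2,\dots$ such that $t_{\alpha_j}\to1$ pointwise. By dominated convergence, $\phi_{\alpha_j}\to1$ pointwise on $G$. As $\|\phi_{\alpha_j}\|_{MA(G)}\le C$, this contradicts Theorem~\ref{thm:1}.
\end{proof}

Recall that a C$^*$-algebra has the completely bounded approximation property if its identity map is a pointwise norm limit of finite rank maps with uniformly bounded completely bounded norms. In the $\sigma$-weak version for von Neumann algebras, the maps are normal and the convergence is pointwise $\sigma$-weak.

\begin{cor}\label{cor:cbap}
If $G$ is as in Theorem~\ref{thm:1} and $\Gamma\subseteq G$ is a lattice, then
\begin{enumerate}
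\item the completely bounded approximation property fails for $C_r^*(\Gamma)$;
\item the $\sigma$-weak completely bounded approximation property fails for $\mf M(\Gamma)$.
\end{enumerate}
\end{cor}

\begin{proof}
In either case the approximating maps, regarded as maps from $C_r^*(\Gamma)$ to $\mf M(\Gamma)$, would contradict Theorem~\ref{thm:lattice}.
\end{proof}

\section{Appendix: On groups with infinite center}

The finiteness of the center was used only to make $K_0$ compact. Averaging over long intervals of $K\cong\R$ works equally well, and recovers the following result of Dorofaeff.

\begin{thm}[\cite{Do2}]
Theorem~\ref{thm:1}, and therefore Corollary~\ref{cor:cbap}, remains true when the center of $G$ is infinite.
\end{thm}

\begin{proof}
Fix $R>1$. The elements $k,k'$ of Lemma~\ref{l:C} can be chosen to depend continuously on $x\in[1,R]$, so they stay in an interval $[-m,m]\subseteq K$. For $\phi\in A(G)$, put
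$$
\epsilon(\phi)=\sup_{k,k'\in[-m,m]}\|\phi(k\,\cdot\,k')-\phi\|_{MA(G)} .
$$
In the proof of Lemma~\ref{l:D}, biinvariance entered only in \eqref{e:sym}. Without it, the right side of \eqref{e:sym} gains the term $\chi(\exp(k^{-1}v)u_x)$, where $\chi=\phi(k\,\cdot\,k')-\phi$. By Lemma~\ref{l:B} and \eqref{e:mu} applied to $\chi$, this term is the Fourier transform of a measure of norm at most $\epsilon(\phi)$. The integrand in \eqref{e:psi} is bounded by $\pi$, so for $1\le x\le R$ the identity \eqref{e:odd} holds with an error of at most $\pi\epsilon(\phi)$. Consequently, for every $\phi\in A(G)$,
\begin{equation}\label{e:error}
\left|\int_1^R\phi(u_x)\arctan(x/2)\,\frac{dx}x\right|\le2\pi\|\phi\|_{MA(G)}+\frac\pi2\,\epsilon(\phi)\log R .
\end{equation}

Suppose that $\phi_j\to1$ pointwise and $\|\phi_j\|_{MA(G)}\le C$. For $M>0$, let $\phi_j^\natural$ be the average of the functions $\phi_j(k\,\cdot\,k')$ over $k,k'\in[-M,M]$. Then $\|\phi_j^\natural\|_{MA(G)}\le C$ and $\phi_j^\natural\to1$ pointwise. A translation by at most $m$ moves the uniform probability density on $[-M,M]$ by at most $m/M$ in $L^1$-norm, so $\epsilon(\phi_j^\natural)\le2mC/M$. Apply \eqref{e:error} to $\phi_j^\natural$, let $j\to\infty$, and then let $M\to\infty$. We again obtain $\int_1^R\arctan(x/2)\,\frac{dx}x\le2\pi C$, which is false for large $R$.
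\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{BO} N.~P.~Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{CDSW} M.~Cowling, B.~Dorofaeff, A.~Seeger and J.~Wright, \emph{A family of singular oscillatory integral operators and failure of weak amenability}, Duke Math. J. \textbf{127} (2005), 429--486.

\bibitem{CH} M.~Cowling and U.~Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989), 507--549.

\bibitem{dCH} J.~de Canni\`ere and U.~Haagerup, \emph{Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math. \textbf{107} (1985), 455--500.

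\bibitem{Do1} B.~Dorofaeff, \emph{The Fourier algebra of $\SL(2,\R)\rtimes\R^n$, $n\ge2$, has no multiplier bounded approximate unit}, Math. Ann. \textbf{297} (1993), 707--724.

\bibitem{Do2} B.~Dorofaeff, \emph{Weak amenability and semidirect products in simple Lie groups}, Math. Ann. \textbf{306} (1996), 737--742.

\bibitem{Ey} P.~Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem{Ha} U.~Haagerup, \emph{Group C$^*$-algebras without the completely bounded approximation property}, J. Lie Theory \textbf{26} (2016), 861--887; arXiv:1603.00209.

\bibitem{HdL} U.~Haagerup and T.~de Laat, \emph{Simple Lie groups without the Approximation Property}, Duke Math. J. \textbf{162} (2013), 925--964.

\bibitem{He} C.~Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier \textbf{23} (1973), no.~3, 91--123.

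\bibitem{Jo} P.~Jolissaint, \emph{A characterization of completely bounded multipliers of Fourier algebras}, Colloq. Math. \textbf{63} (1992), 311--313.

\bibitem{Kna} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition, Progress in Mathematics 140, Birkh\"auser, 2002.

\bibitem{Knu} S.~Knudby, \emph{Weak amenability and simply connected Lie groups}, Kyoto J. Math. \textbf{56} (2016), 689--700.

\bibitem{La} V.~Lafforgue, \emph{Un analogue non archim\'edien d'un r\'esultat de Haagerup et lien avec la propri\'et\'e (T) renforc\'ee}, J. Noncommut. Geom. \textbf{10} (2016), 1379--1402.

\bibitem{LdlS} V.~Lafforgue and M.~de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. \textbf{160} (2011), 71--116.

\bibitem{Le} H.~Leptin, \emph{Sur l'alg\`ebre de Fourier d'un groupe localement compact}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{266} (1968), A1180--A1182.

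\bibitem{Oz} N.~Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. \textbf{52} (2012), 333--344.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
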